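\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hcal}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}

\title[Spectral rigidity of the ellipse]
{Spectral rigidity of the ellipse from the Green's function of a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hezari and Zelditch on the
infinitesimal spectral rigidity of the ellipse, for Dirichlet and
Neumann boundary conditions. One exact identity for the Green's
function takes the place of billiard dynamics and high frequency
asymptotics.
\end{abstract}

\maketitle

Let $\Omega_0\subset\R^2$ be a smooth bounded domain. By a $C^1$
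deformation of $\Omega_0$ through $C^\infty$ domains we mean a family
$\Omega_\epsilon=\phi_\epsilon(\Omega_0)$, $0\le\epsilon\le\epsilon_0$,
where $\phi_\epsilon$ is a $C^1$ curve of smooth diffeomorphisms defined
near $\overline\Omega_0$ and $\phi_0$ is the identity. For small
$\epsilon$ the boundary is a normal graph,
$$\partial\Omega_\epsilon=\{z+\rho_\epsilon(z)\nu_z:\ z\in\partial\Omega_0\},$$
where $\nu$ is the outer unit normal. Its velocity is the smooth function
$\dot\rho=\partial_\epsilon\rho_\epsilon|_{\epsilon=0}=X\cdot\nu$, where
$X=\partial_\epsilon\phi_\epsilon|_{\epsilon=0}$. The deformation is
Dirichlet (resp.\ Neumann) isospectral if the eigenvalues of $-\Delta$
on $\Omega_\epsilon$ with that boundary condition, counted with
multiplicity, do not depend on $\epsilon$. It is $\Z_2\times\Z_2$
symmetric if each $\Omega_\epsilon$ is invariant under
$(x,y)\mapsto(\pm x,\pm y)$, in which case so is $\dot\rho$.

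The purpose of this article is to give an elementary proof of the main
theorem of Hezari and Zelditch \cite{HZ1}.

\begin{maintheo}\label{RIGID}
Let $\Omega_0=\{x^2/a^2+y^2/b^2<1\}$ with $a\ge b>0$. Every
$\Z_2\times\Z_2$ symmetric $C^1$ deformation of $\Omega_0$ through
$C^\infty$ domains which is Dirichlet isospectral, or Neumann
isospectral, has $\dot\rho=0$.
\end{maintheo}

As in \cite{HZ1}, a change of parameter then controls the higher
derivatives.

\begin{maincor}\label{RIGIDCOR}
If such a deformation is $C^\infty$ in $\epsilon$, then $\rho_\epsilon$
vanishes to infinite order at $\epsilon=0$. If it is real analytic in
$\epsilon$, then $\Omega_\epsilon=\Omega_0$ for small $\epsilon$.
\end{maincor}

We know of three earlier proofs of Theorem \ref{RIGID}. The original one
\cite{HZ1} computes the singularities of the variation of the wave trace
by means of Fourier integral operators, and concludes with results of
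Guillemin--Melrose \cite{GM} on the length spectrum and an Abel
transform. Popov--Topalov \cite{PT} use quasi-modes attached to KAM tori,
and need only a weak form of isospectrality. The simplest of the three,
and the closest to ours, is the second proof of Hezari--Zelditch
\cite{HZ2}. It applies Hadamard's formula to separated eigenfunctions.
It then uses the characteristic curves of Mathieu's equation,
Bohr--Sommerfeld conditions and WKB analysis to find eigenfunctions whose
boundary values concentrate on a given invariant curve of the billiard
map. All three proofs reach the integrals of $\dot\rho$ over invariant
curves by a high frequency limit, and must then show that these integrals
determine $\dot\rho$. For related non-infinitesimal results, which also
rest on billiard dynamics, see \cite{HZ3,FKS}.

Our proof starts as in \cite{HZ2}: Lemma \ref{HAD} below is the form of
Hadamard's formula used there, and Lemma \ref{SEP} is the separation of
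variables going back to Mathieu \cite{M}. Both are proved here in full.
The new step is to pass to frequency zero instead of infinity. At
frequency zero the Mathieu functions are just $\sin n\theta$, and one
reads off Fourier coefficients. We need no information about the
location of the eigenvalues or the shape of the eigenfunctions, only
their completeness, and there is no integral transform to invert.

\subsection{Passage to zero frequency}\label{ZEROINTRO}

Assume that $a>b$, and write $a=c\cosh\ell$, $b=c\sinh\ell$. The elliptic
coordinates $x+iy=c\cosh(r+i\theta)$ map the rectangle
$Q=(0,\ell)\times(0,\pi)$ conformally onto the half ellipse
$\Omega_+=\Omega_0\cap\{y>0\}$. The side $r=\ell$ goes to the elliptic
arc, and the other three sides go to the major axis. We have
\begin{gather*}
dx^2+dy^2=\big(q(\theta)-p(r)\big)(dr^2+d\theta^2),\\
q(\theta)=a^2-c^2\cos^2\theta,\qquad p(r)=a^2-c^2\cosh^2 r .
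\end{gather*}
Note that $q>0$, that $p$ is strictly decreasing, and that $p(\ell)=0$.
All eigenfunctions are taken to be real. By a \emph{mode} we mean an
eigenfunction of $-\Delta$ on $\Omega_0$, with eigenvalue $\lambda$, which
is odd in $y$ and has the form $F(r)G(\theta)$ on $Q$, where for some
$\mu\in\R$
\begin{align}
-G''&=(\mu+\lambda q)\,G, & G(0)&=G(\pi)=0, \label{ANG}\\
F''&=(\mu+\lambda p)\,F, & F(0)&=BF=0. \label{RAD}
\end{align}
Here $BF=F(\ell)$ in the Dirichlet case and $BF=F'(\ell)$ in the Neumann
case.

For $\lambda=0$ the solutions of \eqref{ANG} are $G=\sin n\theta$,
$\mu=n^2$. There is no mode with $\lambda=0$. Nevertheless, these
solutions inherit the following relations from the modes.

\begin{maintheo}\label{ZERO}
Fix either boundary condition and let $f,g\in C[0,\pi]$. If
$$\int_0^\pi (f+\mu g)\,G^2\,d\theta=0\quad\text{for every mode,}$$
then
$$\int_0^\pi (f+n^2 g)\sin^2 n\theta\,d\theta=0\quad\text{for every } n\ge1 .$$
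\end{maintheo}

The idea is to evaluate the Green's function of $\Omega_+$ at two points
$(r,\theta)$ and $(s,\theta)$ \emph{on the same confocal hyperbola}. Its
eigenfunction expansion then depends on $\theta$ only through the squares
$G(\theta)^2$. By conformal invariance it is also the Green's function of
the rectangle $Q$, whose Fourier expansion depends on $\theta$ only
through the squares $\sin^2n\theta$. Lemma \ref{GREEN} equates the two
expansions. The function $g$ is needed only for the Neumann problem.

We have not found this argument in the literature, though its tools are
classical. The use of squares of eigenfunctions in inverse problems goes
back to Borg \cite{B}, and conformal transplantation of the Dirichlet
integral is familiar from P\'olya--Schiffer \cite{PS}. The elimination of
$\lambda$ in \S\ref{ELIM} is a standard device of multiparameter spectral
theory \cite{A}.

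\subsection{Multiplicities and flatness}

Multiple eigenvalues cause no difficulty. As was observed in \cite{HZ2},
an eigenvalue cannot split under an isospectral deformation, so the
Hadamard variation vanishes on its entire eigenspace. The length spectrum
plays no role. Like \cite{HZ1}, we use the structure of the ellipse only
at $\epsilon=0$, and so the argument does not exclude deformations which
are flat there.

\section{Hadamard variational formula for eigenvalues}

In this section $\Omega_0$ is any smooth bounded plane domain, and
$d\sigma$ is arc length on its boundary.

\begin{lem}\label{HAD}
For a Dirichlet (resp.\ Neumann) isospectral $C^1$ deformation, every
Dirichlet (resp.\ Neumann) eigenfunction $u$ of $\Omega_0$, with
eigenvalue $\lambda$, satisfies
$$\int_{\partial\Omega_0}\dot\rho\,\big(|\nabla u|^2-\lambda u^2\big)\,d\sigma=0 .$$
\end{lem}

\begin{proof}
Let $V=H^1_0(\Omega_0)$, resp.\ $H^1(\Omega_0)$, with the $H^1$ inner
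product. Define bounded self-adjoint operators $A_\epsilon$ on $V$ by
$$\langle A_\epsilon v,v\rangle=\int_{\Omega_\epsilon}
\big(|\nabla(v\circ\phi_\epsilon^{-1})|^2-\lambda\,(v\circ\phi_\epsilon^{-1})^2\big)\,dx\,dy .$$
When the integral is pulled back to $\Omega_0$, its coefficients are
smooth functions of $D\phi_\epsilon$. Hence
$A_\epsilon=A_0+\epsilon\dot A+o(\epsilon)$ in norm. The kernel of
$A_\epsilon$ is the pullback of the $\lambda$-eigenspace of
$\Omega_\epsilon$, so its dimension is constant.

Let $\Pi$ be the orthogonal projection onto $\ker A_0$. Since $A_0$ is the
identity plus a compact operator, $\|v-\Pi v\|\le C\|A_0v\|$ on $V$, and
therefore $\|v-\Pi v\|\le C'\epsilon\|v\|$ on $\ker A_\epsilon$. For small
$\epsilon$ the map $\Pi:\ker A_\epsilon\to\ker A_0$ is thus injective,
hence bijective, and the preimage $u_\epsilon$ of $u$ tends to $u$. Since
$A_\epsilon u_\epsilon=A_0u=0$,
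$$\langle\dot Au,u\rangle=\lim_{\epsilon\to0}\,
\epsilon^{-1}\langle(A_\epsilon-A_0)u,u_\epsilon\rangle=0 .$$

Now $u$ is smooth on $\overline\Omega_0$. Put $e=|\nabla u|^2-\lambda u^2$.
Differentiating the pulled back integral and using $\Delta u=-\lambda u$,
we get
\begin{align*}
\langle\dot Au,u\rangle
&=\int_{\Omega_0}\big(e\dv X-2\,\nabla u\cdot(DX)\nabla u\big)
=\int_{\Omega_0}\dv\big(eX-2(X\cdot\nabla u)\nabla u\big)\\
&=\int_{\partial\Omega_0}\big(\dot\rho\,e-2(X\cdot\nabla u)\,\partial_\nu u\big)\,d\sigma .
\end{align*}
The last integrand is $-\dot\rho\,e$ in the Dirichlet case and
$\dot\rho\,e$ in the Neumann case.
\end{proof}

\section{Proof of Theorem \ref{ZERO}}

Let $\hcal$ be the space of $v\in H^1(\Omega_+)$ which vanish on the major
axis and, in the Dirichlet case, on the arc. We give it the inner product
$\langle v,w\rangle_\hcal=\int_{\Omega_+}\nabla v\cdot\nabla w$. This
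integral is conformally invariant, and on a bounded convex domain a
function with finite Dirichlet integral lies in $H^1$. Boundary values
also correspond, since the coordinate map is a diffeomorphism up to the
boundary except at the two foci. So $\hcal$ is equally the space of
$v\in H^1(Q)$ which vanish on the corresponding sides of $Q$, and
$$\langle v,w\rangle_\hcal=\int_Q(v_rw_r+v_\theta w_\theta)\,dr\,d\theta .$$
We write $(\cdot,\cdot)$ for the inner product of $L^2(0,\ell)$.

\subsection{Separation of variables}

\begin{lem}\label{SEP}
The space $\hcal$ has an orthonormal basis of modes
$u_j=F_j(r)G_j(\theta)$.
\end{lem}

\begin{proof}
Odd reflection identifies $\hcal$ with the functions in $V$ which are odd
in $y$. Thus $\hcal$ is the orthogonal sum of the finite dimensional
spaces $E_\lambda$ of odd eigenfunctions of $\Omega_0$, and $v\in\hcal$
lies in $E_\lambda$ if and only if
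\begin{equation}\label{WEAK}
\langle v,w\rangle_\hcal=\lambda\int_Q(q-p)\,vw\,dr\,d\theta
\quad\text{for all } w\in\hcal .
\end{equation}
Fix $\lambda$. The Sturm--Liouville problem \eqref{ANG} has simple
eigenvalues $\mu$, and its normalized eigenfunctions $G$ form an
orthonormal basis of $L^2(0,\pi)$. Any $u\in E_\lambda$ is smooth on
$\overline Q$ and solves $u_{rr}+u_{\theta\theta}+\lambda(q-p)u=0$.
Integrating by parts, we see that each coefficient
$F(r)=\int_0^\pi u(r,\theta)G(\theta)\,d\theta$ solves \eqref{RAD}. Hence
$FG$ satisfies \eqref{WEAK} and lies in $E_\lambda$. So $E_\lambda$ is
spanned by modes, at most one for each $\mu$ up to scalars. For two of
these with different $\mu$, the angular factors are orthogonal in
$L^2(0,\pi)$ by \eqref{ANG}, and the radial factors are orthogonal in
$L^2(0,\ell)$ by \eqref{RAD}. Both terms on the right of \eqref{WEAK} then
vanish, so the two modes are orthogonal in $\hcal$.
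\end{proof}

\subsection{Two expansions of the Green's function}

For $n\ge1$ let $e_n(\theta)=\sqrt{2/\pi}\,\sin n\theta$, and let $K_n$ be
the inverse of $n^2-\partial_r^2$ on $(0,\ell)$ with the boundary
conditions of \eqref{RAD}. Then $\|K_n\|\le n^{-2}$, and for $r<s$ the
kernel of $K_n$ is $\sinh(nr)\,k_n(s)$, where
$$k_n(s)=\frac{\sinh n(\ell-s)}{n\sinh n\ell}\ \ \text{(Dirichlet)},\qquad
k_n(s)=\frac{\cosh n(\ell-s)}{n\cosh n\ell}\ \ \text{(Neumann)}.$$
In both cases
\begin{equation}\label{KN}
0<k_n(s)\le2e^{-ns}\qquad(0<s<\ell).
\end{equation}
We put
$$W_j(r,s)=F_j(r)F_j(s),\qquad Z_n(r,s)=\sinh(nr)\,k_n(s).$$
By a \emph{test function} we mean a finite sum of products
$\chi(r)\psi(s)$, where $\chi,\psi\in C_0^\infty(0,\ell)$ and the support
of $\chi$ lies to the left of that of $\psi$.

\begin{lem}\label{GREEN}
For every $f\in C[0,\pi]$ and every test function $\Phi$,
\begin{equation}\label{TWO}
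\sum_j\Big(\iint\Phi\,W_j\,dr\,ds\Big)\int_0^\pi fG_j^2\,d\theta
=\sum_{n\ge1}\Big(\iint\Phi\,Z_n\,dr\,ds\Big)\int_0^\pi fe_n^2\,d\theta ,
\end{equation}
and both series converge absolutely.
\end{lem}

\begin{proof}
We may assume that $\Phi=\chi(r)\psi(s)$. Define a bounded operator
$$T_\chi:\hcal\to L^2(0,\pi),\qquad
(T_\chi v)(\theta)=\int_0^\ell\chi(r)\,v(r,\theta)\,dr ,$$
and define $T_\psi$ likewise. The function $w=(K_n\chi)(r)\,e_n(\theta)$
satisfies the boundary conditions and $-w_{rr}-w_{\theta\theta}=\chi e_n$.
By Green's formula, $\langle w,v\rangle_\hcal=\int_Q\chi e_nv\,dr\,d\theta$
for all $v\in\hcal$. This says that $T_\chi^*e_n=w$, and so
$$T_\psi T_\chi^*e_n=(K_n\chi,\psi)\,e_n,\qquad
\|T_\chi^*e_n\|_\hcal^2=(K_n\chi,\chi)\le n^{-2}\|\chi\|^2 .$$
The inequality shows that $T_\chi$ is Hilbert--Schmidt, and the same holds
for $T_\psi$. Therefore, with $f$ acting by multiplication,
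$$\Tr_{\hcal}\,(T_\chi^*\,f\,T_\psi)=\Tr_{L^2(0,\pi)}\,(f\,T_\psi T_\chi^*),$$
both operators being of trace class. We compute the first trace in the
basis $u_j$, using $T_\chi u_j=(F_j,\chi)\,G_j$, and the second in the
basis $e_n$. The result is \eqref{TWO}.
\end{proof}

\subsection{Comparison of coefficients}\label{ELIM}

Let $\mu_j$ be the separation constant of $u_j$, and put
$$m=p(s)-p(r),\qquad L=p(s)\,\partial_r^2-p(r)\,\partial_s^2 .$$
The operator $L$ is its own formal adjoint, and both $m$ and $L$ map test
functions to test functions. When $LW_j$ is computed from \eqref{RAD}, the
terms containing $\lambda$ cancel. Thus
$$LW_j=\mu_j\,m\,W_j,\qquad\text{and similarly}\qquad LZ_n=n^2\,m\,Z_n .$$
Apply \eqref{TWO} to the pairs $(f,m\Phi)$ and $(g,L\Phi)$, integrate by
parts in each term, and add. With
$c_n=\int_0^\pi(f+n^2g)\,e_n^2\,d\theta$, we obtain
$$\sum_{n\ge1}c_n\iint m\,\Phi\,Z_n
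=\sum_j\Big(\iint m\,\Phi\,W_j\Big)\int_0^\pi(f+\mu_jg)\,G_j^2\,d\theta=0 .$$
Since $c_n=O(n^2)$, it follows from \eqref{KN} that the series
$$S(r,s)=\sum_{n\ge1}c_n\,k_n(s)\sinh nr$$
converges locally uniformly for complex $r$ and real $s$ with
$|\operatorname{Re}r|<s<\ell$. We have shown that $mS$ is orthogonal to
all test functions. As $m\neq0$ for $r<s$, we get $S=0$ for $0<r<s<\ell$.
Fix $s$. Then $S$ is holomorphic in $r$, so it vanishes also at $r=it$,
$t\in\R$:
$$\sum_{n\ge1}c_n\,k_n(s)\sin nt=0 .$$
This Fourier series converges uniformly, so its coefficients vanish. Since
$k_n(s)>0$, every $c_n$ is zero. This proves Theorem \ref{ZERO}. \qed

\section{Proof of Theorem \ref{RIGID}}

Suppose first that $a>b$. On the upper arc $d\sigma=\sqrt q\,d\theta$, and
we put
$$h(\theta)=\frac{\dot\rho(a\cos\theta,b\sin\theta)}{\sqrt{q(\theta)}},
\qquad0\le\theta\le\pi .$$
We apply Lemma \ref{HAD} to a mode $u=FG$. The integrand is even in $y$,
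so its integral over the upper arc vanishes. Note that $F(\ell)$ and
$F'(\ell)$ are not both zero, by uniqueness for \eqref{RAD}.

In the Dirichlet case $|\nabla u|^2-\lambda u^2=F'(\ell)^2G^2/q$ on the
arc. Hence $\int_0^\pi hG^2\,d\theta=0$ for every mode, and Theorem
\ref{ZERO} with $f=h$, $g=0$ gives
\begin{equation}\label{DIR}
\int_0^\pi h\sin^2n\theta\,d\theta=0\qquad(n\ge1).
\end{equation}

In the Neumann case
$|\nabla u|^2-\lambda u^2=F(\ell)^2(G'^2-\lambda qG^2)/q$ on the arc. Any
solution of \eqref{ANG} satisfies
$G'^2-\lambda qG^2=\frac12(G^2)''+\mu G^2$, and $G^2$ vanishes to second
order at $0$ and $\pi$. Therefore
\begin{equation}\label{PARTS}
\int_0^\pi h\,(G'^2-\lambda qG^2)\,d\theta
=\int_0^\pi\big(\tfrac12h''+\mu h\big)\,G^2\,d\theta .
\end{equation}
The left side vanishes for every mode. By Theorem \ref{ZERO} with
$f=\frac12h''$, $g=h$, the right side vanishes for $G=\sin n\theta$,
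$\mu=n^2$. This pair solves \eqref{ANG} with $\lambda=0$, so \eqref{PARTS}
gives
\begin{equation}\label{NEU}
\int_0^\pi h\cos^2n\theta\,d\theta=0\qquad(n\ge1).
\end{equation}

If $a=b$, we put $h=\dot\rho/a$ and apply Lemma \ref{HAD} to the
eigenfunctions $J_n(\kappa|z|/a)\sin n\theta$ of the disc, where $\theta$
is the polar angle. In the Dirichlet case this is already \eqref{DIR}. In
the Neumann case it gives
$\int_0^\pi h\,(n^2\cos^2n\theta-\kappa^2\sin^2n\theta)\,d\theta=0$ for
every positive zero $\kappa$ of $J_n'$. Subtracting the equations for two
different zeros, we again get \eqref{DIR}.

\subsection{Fourier coefficients}

In every case, \eqref{DIR} or \eqref{NEU} shows that
$$\int_0^\pi h\cos2n\theta\,d\theta=\pm\int_0^\pi h\,d\theta\qquad(n\ge1).$$
The left side tends to zero as $n\to\infty$, so both sides vanish. Thus
$\int_0^\pi h\cos k\theta\,d\theta=0$ for all even $k\ge0$. The same holds
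for odd $k$, because the symmetry in $x$ gives $h(\pi-\theta)=h(\theta)$.
The cosines are complete in $L^2(0,\pi)$, so $h=0$. By the symmetry in
$y$, $\dot\rho=0$ on all of $\partial\Omega_0$. \qed

\subsection{Flatness}

Corollary \ref{RIGIDCOR} follows by the argument of \cite{HZ1}. If
$\rho_\epsilon$ is smooth in $\epsilon$ and not flat, then
$\rho_\epsilon=\epsilon^k\eta_\epsilon$ for some $k\ge1$ and a smooth
family $\eta_\epsilon$ with $\eta_0\not\equiv0$. In the parameter
$t=\epsilon^k$ this becomes $t\,\eta_{t^{1/k}}$, which is $C^1$ for
$t\ge0$ and has derivative $\eta_0$ at $t=0$. Extending the normal
displacement to a collar of $\partial\Omega_0$ with a cutoff, we obtain a
symmetric isospectral $C^1$ deformation with velocity $\eta_0$. This
contradicts Theorem \ref{RIGID}. Finally, a flat real analytic family is
zero. \qed

\end{document}
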